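# Finite clusters of the Gaussian free field: exact decay rates and large deviations of the shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite clusters of the excursion set $\{\varphi\ge h\}$ of the Gaussian free field on $\mathbb Z^d$ at any non-critical height. For $d\ge4$, the probability that the cluster of the origin is finite and has radius at least $N$ was known to lie between $e^{-CN}$ and $e^{-cN}$. We show that it equals $N^{O(1)}e^{-\kappa N}$ for $d\ge5$ and $e^{-\kappa N+O(\log^2N)}$ for $d=4$. For every $d\ge3$ we also prove a large deviation principle for the shape of the cluster. For $d=3$ its speed is $N/\log N$ and its rate function is $\frac\pi6(h-h_*)^2$ times Euclidean length.

## 1. Introduction

Let $\varphi$ be the centred Gaussian field on $\mathbb Z^d$, $d\ge3$, whose covariance is the Green function $g$ of simple random walk. Fix $h\in\mathbb R$ and call $x$ *open* if $\varphi_x\ge h$. Let $h_*$ be the critical height for percolation of open sites. Write $\mathcal C_x$ for the open cluster of $x$ and $B_r(x)$ for the lattice $\ell^\infty$-ball, with $\mathcal C=\mathcal C_0$ and $B_r=B_r(0)$. Set
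$$\theta_N=\mathbb P[|\mathcal C|<\infty,\ \mathcal C\not\subset B_{N-1}],\qquad \tau(x)=\mathbb P[|\mathcal C|<\infty,\ x\in\mathcal C].$$

### 1.1 Previous results

Goswami, Rodriguez and Severo [10] proved that, for $h\ne h_*$,
$$\log\theta_N\sim-\frac\pi6(h-h_*)^2\frac N{\log N}\quad(d=3),\qquad e^{-CN}\le\theta_N\le e^{-cN}\quad(d\ge4).\tag{1.1}$$
Panagiotis and Severo [15] then showed that the capacity of a finite cluster has an exponential tail. Muirhead and Severo [14] proved subcritical analogues of (1.1) for smooth Gaussian fields.

Analogues for the vacant set of random interlacements are due to Prévost [17] and to Goswami, Rodriguez and Shulzhenko; see [11] and its companion paper. The latter authors obtain Euclidean asymptotics for the truncated two-point function in $d=3$. They remark that their methods can be adapted to the free field, for which these asymptotics were conjectured in [10]. In the regime of exponential decay, all these works determine the exponent only up to a constant factor.

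More is known for Bernoulli percolation. The supercritical decay rate exists [5], and supercritical Ornstein–Zernike asymptotics were obtained recently [9]; see also [2]. Kovchegov and Sheffield [13], and independently Couronné, proved a large deviation principle for the shape of a subcritical Bernoulli cluster.

### 1.2 New results

Put $\lambda(N)=\log N$ if $d\ge5$ and $\lambda(N)=(\log N)^2$ if $d=4$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors.

**Theorem 1.** *Let $d\ge4$ and $h\ne h_*$. There are $\kappa,C\in(0,\infty)$, depending on $d$ and $h$, such that for all $N\ge2$,*
$$e^{-\kappa N-C\lambda(N)}\le\tau(N\mathbf e_1)\le\theta_N\le N^Ce^{-\kappa N}.$$

Let $v_N=N/\log N$ if $d=3$ and $v_N=N$ if $d\ge4$. Let $\mathcal K$ be the space of nonempty compact subsets of $\mathbb R^d$, with the Hausdorff distance $d_H$. When $\mathcal C$ is finite, put $K_N=N^{-1}(\mathcal C\cup\{0\})$.

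Given a norm $\|\cdot\|$, let $\mathcal H^1$ be one-dimensional Hausdorff measure for that norm, so that $\mathcal H^1([x,y])=\|x-y\|$. Define $I(K)=\mathcal H^1(K)$ if $K$ is connected and contains $0$, and $I(K)=\infty$ otherwise.

**Theorem 2.** *Let $d\ge3$ and $h\ne h_*$. There is a norm $\|\cdot\|$ such that, for every closed $F\subset\mathcal K$ and every open $O\subset\mathcal K$,*
$$\limsup_{N\to\infty}\frac1{v_N}\log\mathbb P[|\mathcal C|<\infty,\ K_N\in F]\le-\inf_FI,$$
$$\liminf_{N\to\infty}\frac1{v_N}\log\mathbb P[|\mathcal C|<\infty,\ K_N\in O]\ge-\inf_OI.$$
*If $d=3$, then $\|x\|=\frac\pi6(h-h_*)^2|x|$, where $|\cdot|$ is the Euclidean norm. If $d\ge4$, then $\|\mathbf e_1\|=\kappa$.*

**Corollary 3.** *Let $h\ne h_*$.*

*(a) Let $d\ge3$, $x_i^N\in\mathbb Z^d$ and $x_i^N/N\to x_i$ for $1\le i\le k$. Then*
$$\frac1{v_N}\log\mathbb P[x_1^N,\dots,x_k^N\text{ lie in one finite cluster}]\longrightarrow-\operatorname{St}(x_1,\dots,x_k),$$
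*where the Steiner length $\operatorname{St}$ is the least $\mathcal H^1$-measure of a compact connected set containing all the $x_i$.*

*(b) Let $d=3$. Conditionally on the event defining $\theta_N$, the set $K_N$ converges in law to a uniformly chosen one of the six segments $[0,\pm\mathbf e_i]$.*

To my knowledge, for $d\ge4$ and $h<h_*$ even the existence of $\lim N^{-1}\log\theta_N$ is new. For $h>h_*$, the existence of this limit and the upper bound in Theorem 1 are routine consequences of the FKG inequality, and the new part is the lower bound.

Theorem 2 is new in every dimension and in both phases. The first half of (1.1) is one of its consequences, and we do not use (1.1). The case $d=3$, $k=2$ of Corollary 3(a) is the statement anticipated in [10, 11]. We do not identify the prefactor in Theorem 1, and for $d=4$ the two error terms are of different orders.

The free field has neither independence nor a uniform finite-energy property, and for $h<h_*$ the events above are not monotone. Lemmas 5 and 6 provide substitutes that apply to arbitrary configurations of open and closed sites, without changing $h$.

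### 1.3 Results we quote

Distances and diameters of lattice sets refer to $\ell^\infty$ unless stated otherwise. We write $\partial A$ for the outer vertex boundary of $A$, and $\bar A=A\cup\partial A$.

**(A) Sharpness** [8, Theorem 1.1 and the definitions preceding it]. If $h'>h_*$, the probability that $0$ is connected to distance $r$ in $\{\varphi\ge h'\}$ is at most $e^{-cr^c}$. If $h'<h_*$, there is $c=c(d,h')>0$ such that, for *all* $t\le h'$ and $r\ge1$, each of the following events has probability at least $1-e^{-cr^c}$.

- $\mathrm{Ex}_z(r,t)$: the set $\{\varphi\ge t\}\cap B_r(z)$ has a component of diameter at least $r/5$.
- $\mathrm{Un}_z(r,t)$: any two components of $\{\varphi\ge t\}\cap B_r(z)$ of diameter at least $r/10$ are connected in $\{\varphi\ge t\}\cap B_{2r}(z)$.

**(B) Capacity tail** [15, Theorem 1.3]. If $h\ne h_*$, then $\mathbb P[|\mathcal C|<\infty,\ \operatorname{cap}(\bar{\mathcal C})\ge u]\le Ce^{-cu}$ for all $u\ge0$.

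**(C) Gaussian Hölder inequality** [6, Theorem 1]. Let $X_1,\dots,X_n$ be jointly Gaussian centred vectors and let $p\ge1$. Suppose that $\operatorname{Var}\sum_i\langle a_i,X_i\rangle\le p\sum_i\operatorname{Var}\langle a_i,X_i\rangle$ for all vectors $a_i$. Then $\mathbb P[X_i\in E_i\ \forall i]\le\prod_i\mathbb P[X_i\in E_i]^{1/p}$ for all Borel sets $E_i$.

**(D) Geometry.** The sets $\mathcal K_\ell=\{I\le\ell\}$ are compact, by the theorems of Blaschke and Gołąb. Any two points of a compact connected set of finite length are joined in it by a rectifiable arc. See [1, §4.4] for both facts.

If $W\subset\mathbb Z^d$ is finite and connected, the sites of $\partial W$ in the infinite component of $W^c$ form a $*$-connected set [7, Lemma 2.1]. Here $*$-neighbours are sites at $\ell^\infty$-distance one.

## 2. Surgery and decoupling

Constants $c,C$ may depend on $d$, $h$ and parameters that stay fixed as $N\to\infty$.

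A *pattern* on a finite set $S$ is an event prescribing, for each site of $S$, whether it is open or closed. For finite $A$, put
$$w(A)=\mathbb P[\text{all sites of }A\text{ are open and all sites of }\partial A\text{ are closed}].$$
If $A$ is connected and $x\in A$, then $w(A)=\mathbb P[\mathcal C_x=A]$.

Recall that $g(x,y)\asymp(1+|x-y|)^{2-d}$, and that $g(x,y)\sim3/(2\pi|x-y|)$ for $d=3$. Let $e_S$ be the equilibrium measure of $S$. Its mass is $\operatorname{cap}(S)$, and its potential $ge_S(x)$ is the probability that the walk from $x$ hits $S$. Also $e_S(S')\le\operatorname{cap}(S')$ for $S'\subset S$.

Pairing a measure $\mu\ge0$ on $S$ with the equilibrium measure of its support gives
$$g\mu\le b\text{ on }\operatorname{supp}\mu\quad\Longrightarrow\quad\mu(S)\le b\operatorname{cap}(S).\tag{2.1}$$
Apply this to counting measure, either on $S$ or on one site of $S$ in each of $n$ consecutive hyperplanes. We get
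$$|S|\le C\operatorname{cap}(S)^{d/(d-2)},\qquad\operatorname{cap}(S)\ge cv_n\ \text{ if $S$ is connected of diameter }n\ge2.\tag{2.2}$$
There is also $c_0>0$ such that, if $S_1,\dots,S_k\subset S$ have mutual distances at least $s$, then
$$\operatorname{cap}(S)\le c_0s^{d-2}\quad\Longrightarrow\quad\sum_i\operatorname{cap}(S_i)\le2\operatorname{cap}(S).\tag{2.3}$$
Indeed, (2.1) applies to $\mu=\sum_ie_{S_i}$ with $b=1+Cs^{2-d}\mu(S)$.

The inverse covariance matrix of $\varphi|_S$ is $J_S=\mathrm{Id}-P_S$, where $P_S(x,y)$ is the probability that the walk from $x$ first returns to $S$ at $y$. Thus $J_S$ has nonpositive off-diagonal entries, $J_S\mathbf 1=e_S\ge0$, and its eigenvalues are at most $2$. Hadamard's inequality gives $\det J_S\ge g(0,0)^{-|S|}$. Integrating the density over a unit cube with a corner at $h\mathbf 1$ shows that
$$\mathbb P[Q]\ge e^{-C|S|}\quad\text{for every pattern }Q\text{ on }S.\tag{2.4}$$

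The next lemma uses a shift argument familiar from entropic repulsion [3].

**Lemma 4.** *For every pattern $Q$ on $S$ and every $x\in\mathbb Z^d$, we have $\mathbb E[\varphi_x^2\mid Q]\le C\log(2+|S|)$.*

*Proof.* Let $p$ be the density of $\varphi$ on $S\cup\{x\}$, and let $p_u=p(\cdot-u\mathbf 1)$ for $u\ge0$. The properties of the inverse covariance matrix imply that $p(a\wedge b)p(a\vee b)\ge p(a)p(b)$ and that $p_u/p$ is increasing.

Let $Q^+$ be the all-open pattern on $S$. If $a\in Q$ and $b\in Q^+$, then $a\wedge b\in Q$ and $a\vee b\in Q^+$. Hence the probability densities $f_1\propto p1_Q$ and $f_2\propto p_u1_{Q^+}$ satisfy
$$f_1(a\wedge b)f_2(a\vee b)\ge f_1(a)f_2(b).$$
By the Holley–Preston inequality [16], $f_2$ stochastically dominates $f_1$.

For $u=|h|+C\sqrt{\log(2+|S|)}$, a union bound gives $\mathbb P[\varphi+u\mathbf 1\in Q^+]\ge1/2$. Therefore
$$\mathbb E[(\varphi_x^+)^2\mid Q]\le2\,\mathbb E[(\varphi_x+u)^2]\le C\log(2+|S|).$$
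The same argument for $-\varphi$ and $-h$ bounds the negative part. ∎

**Lemma 5 (surgery).** *Let $E,E'$ be events determined by the states of the sites of a set $S$ with $|S|\le n$, where $n\ge2$. Suppose every pattern in $E$ can be turned into a pattern in $E'$ by changing at most $k$ sites. Then $\mathbb P[E]\le n^{Ck}\,\mathbb P[E']$.*

*Proof.* Condition on a pattern on $S\setminus\{x\}$. By Lemma 4, with conditional probability at least $1/2$, the average of $\varphi$ over the neighbours of $x$ is at most $C\sqrt{\log n}$ in absolute value. Given the field off $x$, the variable $\varphi_x$ is Gaussian with this average as mean and with variance $1$. So both states of $x$ have conditional probability at least $n^{-C}$.

Changing one site therefore changes the probability of a pattern by a factor at most $n^C$. Each pattern in $E'$ comes from at most $(n+1)^k$ patterns in $E$. ∎

**Lemma 6 (decoupling).** *Let $S_1,S_2$ be disjoint, with $|S_1\cup S_2|\le n$ and $n\ge2$. Suppose that $ge_{S_1}\le1/2$ on $S_2$. For all patterns $Q_i$ on $S_i$,*
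$$\left|\log\frac{\mathbb P[Q_1\cap Q_2]}{\mathbb P[Q_1]\,\mathbb P[Q_2]}\right|\le C\,\langle e_{S_1},ge_{S_2}\rangle\log n.$$

*Proof.* Write the covariance matrix $G$ on $S_1\cup S_2$ and its inverse $J$ in blocks. The matrix $W=-J_{12}$ has nonnegative entries; let $\omega$ be their sum.

The rows of $H_{21}=G_{21}G_{11}^{-1}$ and $H_{12}=G_{12}G_{22}^{-1}$ are hitting distributions of $S_1$ and $S_2$. So these matrices are nonnegative, with row sums at most $1/2$ and $1$ respectively. The identity $JG=\mathrm{Id}$ gives
$$J_{11}=G_{11}^{-1}+WH_{21},\qquad J_{22}=G_{22}^{-1}+W^{\mathsf T}H_{12},$$
$$W=J_{11}H_{12}=G_{11}^{-1}G_{12}G_{22}^{-1}+WH_{21}H_{12}.$$
Summing the entries in the last identity gives $\omega\le\langle e_{S_1},ge_{S_2}\rangle+\omega/2$. The first two identities show that the absolute values of the entries of $D=J-\operatorname{diag}(G_{11}^{-1},G_{22}^{-1})$ sum to at most $4\omega$.

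Let $\mathbb P_0$ be the product of the laws of $\varphi|_{S_1}$ and $\varphi|_{S_2}$. On $S_1\cup S_2$ we have $d\mathbb P=Z^{-1}e^{-V}d\mathbb P_0$, with $V=\frac12\varphi^{\mathsf T}D\varphi$. For any event $Q$ of positive probability,
$$\frac{Z\,\mathbb P[Q]}{\mathbb P_0[Q]}=\mathbb E_0[e^{-V}\mid Q]=\frac1{\mathbb E[e^V\mid Q]}.$$
By Jensen's inequality, the logarithm of this quantity lies between $-\mathbb E_0[V\mid Q]$ and $-\mathbb E[V\mid Q]$. For $Q=Q_1\cap Q_2$, Lemma 4 bounds both expectations in absolute value by $C\omega\log n$. Taking for $Q$ the whole space gives $|\log Z|\le C\omega$. ∎

## 3. Reduction of Theorem 2 to two estimates

We shall prove the following statements for the appropriate norm.

**(U)** For all $\ell,\eta>0$,
$$\limsup_Nv_N^{-1}\log\mathbb P[|\mathcal C|<\infty,\ d_H(K_N,\mathcal K_\ell)>\eta]\le-\ell.$$

**(L)** Let $(V,\mathsf E)$ be a finite connected graph with a root $o$ and at least one edge. Let $x_v^N\in\mathbb Z^d$ satisfy $x_o^N=0$ and $x_v^N/N\to x_v$, where the $x_v$ need not be distinct. Put $T=\bigcup_{uv\in\mathsf E}[x_u,x_v]$. Then for all $\eta>0$,
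$$\liminf_Nv_N^{-1}\log\mathbb P[|\mathcal C|<\infty,\ x_v^N\in\mathcal C\ \forall v,\ d_H(K_N,T)<\eta]\ge-\sum_{uv\in\mathsf E}\|x_u-x_v\|.$$

*Proof of Theorem 2 and Corollary 3, given (U) and (L).* If $F$ is closed and $\ell<\inf_FI$, the compact set $\mathcal K_\ell$ is at positive distance from $F$. So (U) gives the upper bound.

Now let $I(K)<\infty$, and take a finite $\eta$-dense subset of $K$ containing $0$. By (D), we can join its points successively by arcs in $K$, stopping each arc when it first meets the previous ones. The total length is at most $I(K)$. Inscribe fine polygons in these arcs, keeping the chosen points and the junctions as vertices. This gives a polygonal graph within $2\eta$ of $K$, whose edge lengths sum to at most $I(K)$. So (L) gives the lower bound.

For Corollary 3(a), translate so that $x_1^N=0$. The same construction, with the $x_i$ among the vertices, gives the lower bound. For the upper bound, use the closed sets $\{K:\operatorname{dist}(x_i,K)\le\epsilon\ \forall i\}$. By (D), the infimum of $I$ over these sets increases to the Steiner length as $\epsilon\downarrow0$.

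The norm will be invariant under lattice symmetries. By convexity, the minimum of $I$ on the closed set $F=\{K\not\subset(-1,1)^d\}$ is then $\|\mathbf e_1\|$. Since $\theta_N\ge\tau(N\mathbf e_1)$, we obtain
$$-v_N^{-1}\log\theta_N\to\|\mathbf e_1\|.\tag{3.1}$$
For $d=3$, the minimisers on $F$ are exactly the six segments. By (D), the infimum is strictly larger outside any neighbourhood of them. Corollary 3(b) follows by symmetry. ∎

For (U) we use a skeleton construction of the kind common in Ornstein–Zernike theory; see for example [4].

**Lemma 7.** *Measure distances with $\|\cdot\|$. Let $\ell>0$, $m\ge1$, $R=\ell/(m+1)$ and $\delta=R/m$. Let $K$ be a connected finite union of segments and let $x_1\in K$. At least one of the following holds.*

*(a) $K$ contains $m$ paths $\gamma_j$ at mutual distances at least $\delta$, each with endpoints at distance $R$.*

*(b) There is a polygonal tree $T$ with at most $m$ vertices, all in $K$ and including $x_1$, such that every point of $K$ is within $3R$ of a vertex. Its edges have length $R+\delta$, so its total length is at most $\ell$.*

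*Proof.* If $K$ lies within $3R$ of $x_1$, then (b) holds. Otherwise let $\gamma_1$ be a path in $K$ from $x_1$, stopped on first reaching distance $R$.

Suppose that $X_j=\{x_1,\dots,x_j\}$ and $\gamma_1,\dots,\gamma_j$ have been constructed, with $j<m$ and each $\gamma_i$ within distance $R$ of $x_i$. If all of $K$ is within $3R$ of $X_j$, stop with (b).

Otherwise take a path in $K$ from $x_1$ to a point at distance more than $3R$ from $X_j$. Let $x_{j+1}$ be its last point at distance $R+\delta$ from $X_j$, and join $x_{j+1}$ in the tree to a nearest point of $X_j$. Let $\gamma_{j+1}$ be the continuation of the path until it first reaches distance $R$ from $x_{j+1}$. It stays at distance at least $R+\delta$ from $X_j$, hence at least $\delta$ from the earlier paths. If we reach $j=m$, then (a) holds. ∎

## 4. Dimension three

In this section $d=3$, $a=|h-h_*|$ and $\|x\|=\frac\pi6a^2|x|$. Let $\mathcal E(f)=\frac16\sum_{\{x,y\}}(f(x)-f(y))^2$, the sum being over edges. For finitely supported $\mu$,
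$$\operatorname{Var}\langle\mu,\varphi\rangle=\sup_f\frac{\langle\mu,f\rangle^2}{\mathcal E(f)},\tag{4.1}$$
where $f$ ranges over nonzero finitely supported functions.

### 4.1 Proof of (L)

We use a change of measure as in [18, 10], with a two-level profile like the one in [11].

Let $r(x)$ be the Euclidean distance from $x$ to $T_N=\bigcup_{uv}[x_u^N,x_v^N]$, and let $\mathsf L=\sum_{uv}|x_u-x_v|$. For $0<\alpha<\beta<1$, let $u_{\alpha,\beta}$ be the truncation to $[0,1]$ of
$$U=\frac{\beta-\log r/\log N}{\beta-\alpha}.$$
We claim that
$$\mathcal E(u_{\alpha,\beta})\le\Big(\frac{\pi\mathsf L}{3(\beta-\alpha)}+o(1)\Big)v_N.\tag{4.2}$$

Since $\mathcal E(\max_if_i)\le\sum_i\mathcal E(f_i)$, it suffices to treat a single segment, of length $l_N$ say. Then $|\nabla U|=((\beta-\alpha)r\log N)^{-1}$, and $\nabla U$ changes by a relative amount $O(1/r)$ over unit distances. The surface $\{r=s\}$ has area $2\pi sl_N+4\pi s^2$. Comparing the sum with an integral gives
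$$\mathcal E(u_{\alpha,\beta})\le\frac{1+o(1)}{6(\beta-\alpha)^2\log^2N}\int_{N^\alpha/2}^{2N^\beta}\frac{2\pi sl_N+4\pi s^2}{s^2}\,ds,$$
which proves (4.2).

Fix $\epsilon>0$ and $0<\delta<1/4$, and put
$$f=(h-h_*-\epsilon)\,u_{3\delta,1-\delta}+2\epsilon\,u_{\delta,2\delta}.$$
The set $\{\varphi+f\ge h\}$ agrees with $\{\varphi\ge h_*-\epsilon\}$ on the *core* $\{r\le N^\delta\}$. It agrees with $\{\varphi\ge h_*+\epsilon\}$ on the *shell* $\{N^{2\delta}\le r\le N^{3\delta}\}$. Let $E$ be the event that:

1. some open connected subset of the core comes within Euclidean distance $N^\delta$ of every point of $T_N$;
2. no open path in the shell has diameter at least $N^{2\delta}$.

Let $\tilde{\mathbb P}$ be the law of $\varphi+f$. Then $\tilde{\mathbb P}[E]\to1$ by (A) and a union bound. For item 1, use the events $\mathrm{Ex}_z(b,h_*-\epsilon)$ and $\mathrm{Un}_z(2b,h_*-\epsilon)$ with $b=\lfloor N^\delta/10\rfloor$, for all $z$ whose closed unit cube meets $T_N$. These sites $z$ form a connected set, and the large components in neighbouring boxes are joined inside the core.

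The relative entropy of $\tilde{\mathbb P}$ with respect to $\mathbb P$ is $\mathcal E(f)/2$. The entropy inequality (see [10, §3.1]) states that
$$\log\mathbb P[E]\ge\log\tilde{\mathbb P}[E]-\frac{\mathcal E(f)/2+1/e}{\tilde{\mathbb P}[E]}.$$
With (4.2) and the triangle inequality for $\sqrt{\mathcal E}$, this gives
$$\liminf_N\frac{\log\mathbb P[E]}{v_N}\ge-\frac{\pi\mathsf L}6\Big(\frac{a+\epsilon}{\sqrt{1-4\delta}}+\frac{2\epsilon}{\sqrt\delta}\Big)^2.$$

On $E$, open at most $CN^\delta$ sites of the core to attach every $x_v^N$ to the set in item 1. The cluster of $0$ then contains these points and that set. By item 2 it lies in $\{r\le N^{3\delta}\}$. Lemma 5 bounds the cost of this change by $N^{CN^\delta}=e^{o(v_N)}$. Letting $\epsilon\downarrow0$ and then $\delta\downarrow0$ proves (L). ∎

This proof also works at $h=h_*$, so for $d=3$ Corollary 3(a) holds there with limit $0$.

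### 4.2 A local estimate

As in [18, 10], we separate local failures from shifts of the field. Here we do so using box averages and (C).

Fix $0<\epsilon<\min(1,a/3)$, and put
$$\sigma=\operatorname{sign}(h-h_*),\qquad L=\lceil\log N\,(\log\log N)^2\rceil.$$
Call a site $z$ *$t$-exceptional* in the following case.

- If $h>h_*$: the set $\{\varphi\ge t\}\cap B_{2L}(z)$ has a component of diameter at least $L/5$.
- If $h<h_*$: the event $\mathrm{Ex}_z(L,t)\cap\mathrm{Un}_z(2L,t)$ fails.

Let $\bar\varphi_z$ be the average of $\varphi$ over $B_{4L}(z)$. Call $z$ *defective* if it is $(t+\bar\varphi_z)$-exceptional for some $t$ with $\sigma(t-h_*)\ge3\epsilon$. This event depends only on the differences $\varphi_x-\varphi_z$, $x\in B_{4L}(z)$. Taking $t=h-\bar\varphi_z$ shows that
$$z\text{ is $h$-exceptional and not defective}\quad\Longrightarrow\quad\sigma\bar\varphi_z>a-3\epsilon.\tag{4.3}$$

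**Lemma 8.** *For large $N$, if the sites of a finite set $Z$ have mutual distances greater than $10L$, then*
$$\mathbb P[\text{every site of $Z$ is defective}]\le e^{-cL^c|Z|}.$$

*Proof.* First consider one site. Since $\operatorname{Var}\bar\varphi_z\le C/L$, we have $\mathbb P[|\bar\varphi_z|>\epsilon]\le2e^{-cL}$. It remains to bound the probability that $z$ is $t$-exceptional for some $t$ with $\sigma(t-h_*)\ge2\epsilon$. If $h>h_*$, monotonicity and (A) give the bound $e^{-cL^c}$.

If $h<h_*$, put $h'=h_*-\epsilon$. By (A), each fixed level $t\le h'$ is exceptional with probability at most $q=2e^{-cL^c}$. Outside an event of probability $CL^3e^{-cL^2}+CL^6\sqrt q$, the values of $\varphi$ in $B_{4L}(z)$ exceed $-L$ and differ pairwise by at least $\sqrt q$.

The level set in this box is constant between consecutive values, and a fully open box is not exceptional. So if some $t\le h'-\epsilon$ is exceptional, the exceptional levels in $[-L,h']$ have Lebesgue measure at least $\min(\epsilon,\sqrt q)=\sqrt q$. By Fubini's theorem and Markov's inequality, this has probability at most $(L+|h'|)\sqrt q$. The one-site bound follows.

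It now suffices to verify the hypothesis of (C) for the vectors of differences, with an absolute constant $p$. Their linear functionals have the form $\langle\mu_z,\varphi\rangle$, where $\mu_z$ has total mass zero and is supported in $B_{4L}(z)$.

Let $\chi_z$ be a $1/L$-Lipschitz cutoff equal to $1$ on $B_{4L}(z)$ and to $0$ off $B_{5L-1}(z)$. Given $f$, let $c_z$ be its average on $B_{5L}(z)$ and put $f_z=\chi_z(f-c_z)$. The boxes $B_{5L}(z)$ are disjoint, so the Poincaré inequality in each box gives $\sum_z\mathcal E(f_z)\le p\,\mathcal E(f)$. By (4.1) and Cauchy–Schwarz,
$$\Big(\sum_z\langle\mu_z,f\rangle\Big)^2=\Big(\sum_z\langle\mu_z,f_z\rangle\Big)^2\le p\,\mathcal E(f)\sum_z\operatorname{Var}\langle\mu_z,\varphi\rangle.$$
A second use of (4.1) gives the hypothesis of (C). ∎

### 4.3 Proof of (U)

Work on the event in (U). For large $N$, the diameter of $\mathcal C$ exceeds $4L$, because $\{0\}\in\mathcal K_\ell$. By (B) and (2.2), after discarding an event of probability at most $e^{-\ell v_N}$, we may assume $\mathcal C\subset B_{CN}$.

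**Step 1: a connected set of exceptional sites.** Let $W=\bigcup_{x\in\mathcal C}B_L(x)$. Let $\Gamma$ be the part of $\partial W$ in the infinite component of $W^c$. It is $*$-connected by (D).

Every $z\in\Gamma$ is $h$-exceptional. Indeed, $z$ is at distance $L+1$ from $\mathcal C$, so $\mathcal C$ contains an open component of $B_{2L}(z)$ of diameter at least $L-1$. This settles the case $h>h_*$. If $h<h_*$, the events $\mathrm{Ex}_z(L,h)$ and $\mathrm{Un}_z(2L,h)$ together would force $\mathcal C$ to meet $B_L(z)$, which it does not.

Join $*$-neighbours of $\Gamma$ by segments, rescale by $1/N$, and apply Lemma 7 with a large fixed $m$.

We claim that alternative (b) is impossible. If it holds, $\Gamma$ meets at most $Cm(RN)^2$ lattice lines parallel to $\mathbf e_1$, with $C$ independent of $m$. Suppose $x\in\mathcal C$ and $B_r(x)$ misses $\Gamma$. Then $B_r(x)$ misses the infinite component of $W^c$, so every such line through $B_r(x)$ meets $\Gamma$. Hence $r\le C\ell N/\sqrt m$.

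Conversely, $\Gamma$ lies within $L+1$ of $\mathcal C$. Therefore $d_H(K_N,T)\le C\ell/\sqrt m+o(1)$. Translating $T$ to contain $0$ gives $d_H(K_N,\mathcal K_\ell)<\eta$ when $m$ and then $N$ are large, a contradiction. So (a) holds.

**Step 2: choosing boxes.** We choose boxes in two stages to keep the number of choices small; compare the coarse-grainings in [10, 17]. Define $\rho$ by $\frac\pi6a^2\rho=R$, and put
$$L'=(\log N)^3,\qquad n_1=\Big\lfloor\frac{\rho N}{10L'}\Big\rfloor,\qquad n_2=\Big\lfloor\frac{L'}{30L}\Big\rfloor,\qquad n=mn_1n_2\asymp\frac NL.$$
Distances in this step are Euclidean.

For $j\le m$ and $1\le i\le n_1$, take a point of $N\gamma_j$ at distance $10iL'$ from its starting point. Choose $y_{ji}\in\Gamma$ within distance $1$ of that point. Since $\Gamma$ is $*$-connected and has diameter of order $N$, we can then choose $z_{jil}\in\Gamma$, for $1\le l\le n_2$, with
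$$\big||z_{jil}-y_{ji}|-30lL\big|\le1.$$
Let $Z$ be the set of these $n$ sites. They satisfy
$$|z_{jil}-z_{j'i'l'}|\ge\begin{cases}29L|l-l'|&\text{if }(j,i)=(j',i'),\\(10|i-i'|-3)L'&\text{if }j=j',\ i\ne i',\\cN&\text{if }j\ne j'.\end{cases}\tag{4.4}$$
In particular Lemma 8 applies to subsets of $Z$. The number of possible choices of $Z$ and a subset of $Z$ is at most
$$(CN^3)^{mn_1}(CL'^3)^n2^n=e^{o(v_N)}.\tag{4.5}$$

**Step 3: the Gaussian estimate.** Fix a deterministic set $Z$ satisfying (4.4). Each box $B_{4L}(z)$ has Euclidean radius less than $7L$. The three cases of (4.4) and the asymptotics of $g$ give, uniformly in $z\in Z$,
$$\sum_{z'\in Z}\operatorname{Cov}(\bar\varphi_z,\bar\varphi_{z'})\le\frac{C\log\log N}L+(1+o(1))\frac3{2\pi}\,\frac{2n_2\log N}{10L'}+\frac{Cn}N=(1+o(1))\frac{3n}{\pi m\rho v_N}.$$
All covariances are positive. Thus, for every $Z'\subset Z$, the sum $\sum_{z\in Z'}\bar\varphi_z$ has variance at most $(1+o(1))3n^2/(\pi m\rho v_N)$.

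Suppose all sites of $Z$ are $h$-exceptional. By (4.3), either at least $\epsilon n$ of them are defective, or some $Z'\subset Z$ satisfies
$$\sigma\sum_{z\in Z'}\bar\varphi_z\ge(1-\epsilon)(a-3\epsilon)n.$$
By Lemma 8, the Gaussian tail bound and (4.5), the total probability of these possibilities is at most
$$e^{o(v_N)}\Big(e^{-c\epsilon nL^c}+\exp\Big\{-\frac\pi6(1-\epsilon)^2(a-3\epsilon)^2m\rho\,v_N\Big\}\Big).$$
Here $nL^c/v_N\to\infty$ and $\frac\pi6a^2m\rho=\ell m/(m+1)$. Letting $\epsilon\downarrow0$ and then $m\to\infty$ proves (U). ∎

## 5. The large deviation principle for $d\ge4$

From now on $d\ge4$ and $h\ne h_*$. By (2.4) applied to a path, and by (B) and (2.2),
$$e^{-C(1+|x|)}\le\tau(x)\le Ce^{-c|x|}.\tag{5.1}$$
Let $\mathcal A(x)$ be the family of finite connected sets $A$ containing $0$ and $x$ with $\operatorname{cap}(\bar A)\le M(1+|x|)$. By (B) and (5.1), we can fix $M=M(d,h)$ such that
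$$\sum_{A\in\mathcal A(x)}w(A)\ge\tau(x)/2\quad\text{for all }x.$$
By (2.2), these sets have diameter at most $C(1+|x|)$.

In this section put $s=\lceil N^{3/5}\rceil$. Then (2.3) applies to sets of capacity $O(N)$ when $N$ is large.

Let $m$ be fixed, and suppose that $\bar A_1,\dots,\bar A_m$ have capacities $O(N)$ and mutual distances at least $s$. The hitting probabilities between them are $O(N/s^2)=o(1)$, and the mutual energies of their equilibrium measures are $O(N^2/s^2)$. Applying Lemma 6 to separate one set at a time gives
$$\Big|\log w\Big(\bigcup_iA_i\Big)-\sum_i\log w(A_i)\Big|\le CN^{4/5}\log N.\tag{5.2}$$

### 5.1 Gluing, the norm, and (L)

**Lemma 9.** *There is $C_1=C_1(d,h)$ with the following property. Fix $b\ge1$ and a rooted graph $(V,\mathsf E)$ as in (L), with its edges oriented arbitrarily. Let $N$ be large, and let $y_v\in B_{bN}$ with $y_o=0$. With probability at least*
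$$e^{-N^{19/20}}\prod_{uv\in\mathsf E}\tau(y_v-y_u),$$
*the cluster $\mathcal C$ contains all the $y_v$ and lies in*
$$\bigcup_{uv\in\mathsf E}\{x:|x-y_u|\le C_1(|y_v-y_u|+N^{9/10})\}.$$

*Proof.* For each edge $i=uv$, choose $A_i\in y_u+\mathcal A(y_v-y_u)$. These sets may overlap, so we first move them apart.

Take a maximal subset of $A_i$ with mutual distances at least $3s$. If it has two or more points, then $A_i$ contains a connected set of diameter at least $s$ in the $s$-box around each of them. By (2.2) and (2.3), there are at most $CN/s$ points. Hence $\bar A_i$ is covered by $CN/s$ boxes of radius $3s$.

Let $r=\lceil N^{9/10}\rceil$, and choose independent uniform shifts $z_i\in B_r$. The probability that two of the sets $\bar A_i+z_i$ are within distance $s$ is at most
$$C(N/s)^2(s/r)^d\le CN^{-2/5}.$$
So for every tuple $(A_i)$ some tuple of shifts makes these sets $s$-separated.

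There are at most $N^C$ tuples of shifts. Hence one fixed tuple $(z_i)$ separates a family of tuples $(A_i)$ whose total weight $\sum\prod_iw(A_i)$ is at least $N^{-C}\prod_{uv}\tau(y_v-y_u)$.

For tuples in this family, the events $\{\mathcal C_{y_u+z_i}=A_i+z_i\text{ for every edge }i=uv\}$ are disjoint. By (5.2), their union has probability at least $e^{-CN^{4/5}\log N}\prod_{uv}\tau(y_v-y_u)$.

Let $\Pi$ be the union, over edges $i=uv$, of shortest lattice paths from $y_u$ to $y_u+z_i$ and from $y_v$ to $y_v+z_i$. Open $\Pi$, and close $\partial\Pi\setminus\bigcup_i(A_i+z_i)$. The cluster of $0$ becomes exactly $\Pi\cup\bigcup_i(A_i+z_i)$, which has the required properties. We changed at most $Cr$ sites, and all the events are determined in a box of radius $CN$. Lemma 5 completes the proof. ∎

Put $\alpha(x)=-\log\tau(x)$. Lemma 9, for the path with vertices $0,x,x+y$, gives
$$\alpha(x+y)\le\alpha(x)+\alpha(y)+C(1+|x|+|y|)^{19/20}.\tag{5.3}$$
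Hammersley's lemma [12] says that $a_n/n$ converges if $a_n\ge0$ and $a_{m+n}\le a_m+a_n+\psi(m+n)$, with $\psi$ nondecreasing and $\sum\psi(n)/n^2<\infty$. So
$$\|x\|=\lim_n\alpha(nx)/n$$
exists for $x\in\mathbb Z^d$. This function is homogeneous, subadditive, invariant under lattice symmetries, and comparable to $|x|$ by (5.1). It therefore extends to a norm on $\mathbb R^d$.

By (5.1) and (5.3),
$$|\alpha(x)-\alpha(y)|\le C|x-y|+C(1+|x|+|y|)^{19/20}.$$
Approximating all directions by finitely many rational ones now gives
$$\alpha(x)=\|x\|+o(|x|)\qquad(|x|\to\infty).\tag{5.4}$$

To prove (L), subdivide the edges so that all limiting segments are much shorter than $\eta/(1+C_1)$. This does not change $T$ or the sum of the edge lengths. Lemma 9 and (5.4) then give (L). ∎

### 5.2 Proof of (U)

By (B), we may add to the event in (U) the condition $\operatorname{cap}(\bar{\mathcal C})\le CN$, with $C$ depending on $\ell$. Call the resulting event $E$. By (2.2), it is determined in a box of radius $CN$.

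Apply Lemma 7 to the rescaled union of the lattice edges of $\mathcal C$, with $x_1=0$. Alternative (b) would give $d_H(K_N,\mathcal K_\ell)\le CR+o(1)$, so it is impossible for large fixed $m$.

Thus $\mathcal C$ contains lattice paths $\pi_1,\dots,\pi_m$ at mutual distances at least $4c_1N$, for some $c_1>0$. Their endpoints $x_j,y_j$ satisfy $\|y_j-x_j\|\ge RN-C$.

Let $D(x)$ be the distance from $x$ to $\bigcup_j\pi_j$. The shells
$$\{x\in\mathcal C:\ 2is\le D(x)<(2i+1)s\},\qquad1\le i\le c_1N/(3s),$$
have mutual distances at least $s$. By (2.3), one of them has capacity at most $Cs$. By (2.2), it has at most $Cs^2$ sites. So for some integer $1\le k\le c_1N$, the set $\{x\in\mathcal C:D(x)=k\}$ has at most $Cs$ sites. Close them.

The new cluster $A_j$ of $x_j$ contains $y_j$, is a subset of the old cluster, and stays within distance $k$ of $\pi_j$. Hence the sets $\bar A_j$ have capacities at most $CN$ and mutual distances at least $s$.

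Apply Lemma 5, sum over the $N^C$ choices of endpoints, and use (5.2) to sum over the $A_j$. With (5.4), this gives
$$\mathbb P[E]\le N^{Cs}e^{CN^{4/5}\log N}\Big(\sup_{\|x\|\ge RN-C}\tau(x)\Big)^m\le e^{-mRN+o(N)}.$$
Since $mR\to\ell$ as $m\to\infty$, (U) follows. ∎

This proves Theorem 2 and Corollary 3, with $\kappa$ defined as $\|\mathbf e_1\|$ when $d\ge4$.

## 6. Proof of Theorem 1

Write $x^{(1)}$ for the first coordinate of $x$, and put
$$u_n=-\log\theta_n-\kappa n.$$
By (3.1), $u_n=o(n)$. We show that $-C\log n\le u_n\le C\lambda(n)$.

Let $\mathcal A_n$ be the family of finite connected sets $A\ni0$ that meet $\{x^{(1)}=n\}$ and satisfy $\operatorname{cap}(\bar A)\le Mn$. By symmetry, (B) and (5.1), we can fix $M$ so that
$$\sum_{A\in\mathcal A_n}w(A)\ge\frac{\theta_n}{4d}.\tag{6.1}$$
All these sets lie in $B_{Cn}$.

### 6.1 The upper bound, by reflection positivity

Let $n\ge2$. Translate each $A\in\mathcal A_n$ so that one of its sites with smallest first coordinate is at $\mathbf e_1$. This map is at most $Cn^d$-to-one. The translate contains an edge $\{y,y+\mathbf e_1\}$ with $y^{(1)}=n$, and there are at most $Cn^{d-1}$ possible $y$. So for some fixed such $y$, the event
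$$E=\big\{\,\{y,y+\mathbf e_1\}\subset\mathcal C_{\mathbf e_1}\subset B_{Cn}\cap\{x^{(1)}\ge1\}\,\big\}$$
has probability at least $n^{-C}\theta_n$. It depends only on sites with $x^{(1)}\ge0$.

Let $E^*$ be the reflection of $E$ in the hyperplane $H=\{x^{(1)}=0\}$. By the Markov property, given $\varphi|_H$, the fields on the two sides are independent and have the same law up to reflection. Hence
$$\mathbb P[E\cap E^*]=\mathbb E\big[\mathbb P[E\mid\varphi|_H]^2\big]\ge\mathbb P[E]^2.$$

On $E\cap E^*$, open $0$ and close its neighbours in $H$. This creates a finite cluster containing $y-2n\mathbf e_1$, $y$ and $y+\mathbf e_1$. By Lemma 5,
$$\min\{\tau(2n\mathbf e_1),\tau((2n+1)\mathbf e_1)\}\ge n^{-C}\theta_n^2.\tag{6.2}$$

In particular $u_{2n}\le2u_n+C\log n$. Iterating gives
$$2^{-j}u_{2^jn}\le u_n+C\sum_{i<j}2^{-i-1}\log(2^in).$$
The left side tends to zero as $j\to\infty$. Therefore
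$$u_n\ge-C\log n\qquad(n\ge2).\tag{6.3}$$

### 6.2 Good places to cut

**Lemma 10.** *There is an integer $s_0$ with the following property. Let $N$ be large, $A\in\mathcal A_N$ and $S=\bar A$. All but at most $N/10$ integers $k\in[0,N]$ satisfy both conditions below.*

*(i) The slab $\{|x^{(1)}-k|\le s_0\}$ contains at most $C$ sites of $S$.*

*(ii) For any patterns $Q^\pm$ on any sets $S^\pm\subset S\cap\{\pm(x^{(1)}-k)>s_0\}$,*
$$\mathbb P[Q^-\cap Q^+]\le e^{C\lambda(N)}\,\mathbb P[Q^-]\,\mathbb P[Q^+].$$

*Proof.* Put $M'=260M$, and take $s_0$ so that $s_0/M'$ is large in terms of $d$. Call $k$ *good* if
$$\operatorname{cap}\big(S\cap\{|x^{(1)}-k|\le s\}\big)\le M's\quad\text{for every integer }s\ge s_0.\tag{6.4}$$

For each bad $k\in[0,N]$, choose $s$ violating (6.4). Apply the Vitali covering lemma to the intervals $[k-2s,k+2s]$. It gives disjoint intervals $[k_i-2s_i,k_i+2s_i]$ such that the number of bad $k$ is at most $13\sum_is_i$.

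Let $S_i=S\cap\{|x^{(1)}-k_i|\le s_i\}$, and let $\mu_i$ be the multiple of $e_{S_i}$ with mass $M's_i$. Then $\mu_i\le e_{S_i}$, so $g\mu_i\le1$. For $x\in S_i$ and $j\ne i$, we have $|x^{(1)}-k_j|>2s_j$. Since $d\ge4$, it follows that
$$g\mu_j(x)\le CM'\sum_{p\in\mathbb Z:\,|p-k_j|\le s_j}|p-x^{(1)}|^{-2}.$$
The ranges of summation are disjoint and at distance at least $s_0$ from $x^{(1)}$. So $\sum_j\mu_j$ has potential at most $1+CM'/s_0\le2$ on its support. By (2.1), $M'\sum_is_i\le2MN$. Hence there are at most $N/10$ bad $k$.

Now let $k$ be good. Property (i) follows from (6.4) and (2.2). For (ii), split $S^\pm$ into the sets
$$S_j^\pm=S^\pm\cap\{2^js_0<|x^{(1)}-k|\le2^{j+1}s_0\},\qquad0\le j\le C\log N.$$
By (6.4), $e_{S^\pm}(S_j^\pm)\le2^{j+1}M's_0$. Thus on $S^+$,
$$ge_{S^-}\le CM'\sum_j(2^js_0)^{3-d}\le CM'/s_0\le1/2.$$
Moreover,
$$\langle e_{S^-},ge_{S^+}\rangle\le C\sum_{i,j\le C\log N}2^{i+j}\,2^{(2-d)\max(i,j)}\le C\sum_{j\le C\log N}2^{(4-d)j}.$$
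This is $O(1)$ for $d\ge5$ and $O(\log N)$ for $d=4$. Lemma 6 gives (ii). ∎

**Lemma 11.** *Put $b=s_0+1$. There is $C_2$ such that, for all large $N$ and all $1\le n\le N/3$, there are integers $n_1,n_3\ge N/10$ with $n_1+n+n_3=N-4b$ and*
$$u_N\ge u_{n_1}+u_n+u_{n_3}-C_2\lambda(N).$$

*Proof.* Let $A\in\mathcal A_N$ and $S=\bar A$. We can choose an integer $k\in[N/6,N/2]$ such that both $k$ and $k'=k+n+2b$ satisfy (i) and (ii) of Lemma 10, since at most $N/5$ values are excluded. Define
$$S_1=S\cap\{x^{(1)}\le k-b\},\quad S_2=S\cap\{k+b\le x^{(1)}\le k'-b\},\quad S_3=S\cap\{x^{(1)}\ge k'+b\}.$$
The remainder $Z=S\setminus(S_1\cup S_2\cup S_3)$ has at most $C$ sites. Put
$$A_i=A\cap S_i,\qquad(n_1,n_2,n_3)=(k-b,\ n,\ N-k'-b).$$
Then $n_1,n_3\ge N/10$ and $n_1+n_2+n_3=N-4b$.

Let $Q_i$ be the pattern on $S_i$ whose open set is $A_i$. Using (ii) at $k$ and then at $k'$ gives
$$w(A)\le\mathbb P[Q_1\cap Q_2\cap Q_3]\le e^{C\lambda(N)}\prod_i\mathbb P[Q_i].$$
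Since $\bar A_i\subset S_i\cup Z$, closing $Z$ turns $Q_i$ into the event defining $w(A_i)$. By Lemma 5,
$$w(A)\le e^{C\lambda(N)}w(A_1)w(A_2)w(A_3).\tag{6.5}$$

Let $Y_i=A_i\cap\partial Z$. Because $A$ is connected, every component of $A_i$ meets $Y_i$. Following a path in $A$ from $0$ to $\{x^{(1)}=N\}$ shows that some site of $Y_i$ is connected in $A_i$ to distance $n_i$.

The data $(k,A\cap Z,Y_1,Y_2,Y_3)$ take at most $N^C$ values. Given the data, $A$ is determined by $(A_1,A_2,A_3)$. For fixed $Y_i$, the event defining $w(A_i)$ is $\{\bigcup_{y\in Y_i}\mathcal C_y=A_i\}$. These events are disjoint as $A_i$ varies, and on each of them some $y\in Y_i$ has a finite cluster reaching distance $n_i$. Therefore
$$\sum_{A_i}w(A_i)\le|Y_i|\,\theta_{n_i}\le C\theta_{n_i}.$$
Summing (6.5) and using (6.1), we obtain
$$\theta_N\le e^{C\lambda(N)}\max_k\theta_{n_1}\theta_n\theta_{n_3}.$$
Taking logarithms proves the lemma. ∎

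### 6.3 The lower bound

Put $D=2(C_2+4b)$. We claim that for every large $m$,
$$u_N<D\lambda(N)\quad\text{for some }N\in[m,10m].\tag{6.6}$$

Suppose not, and let $\delta=\min\{1,D\lambda(m)/(20m)\}$. Then
$$u_N\ge\delta N+\tfrac D2\lambda(N)\tag{6.7}$$
for all $N\in[m,10m]$. We extend (6.7) to all $N\ge m$ by induction.

For $N>10m$, apply Lemma 11 with $n=\lfloor N/3\rfloor$. The three lengths lie in $[N/10,N)$, so (6.7) applies to them. Since $\lambda(N/10)\ge\frac23\lambda(N)$ and $\lambda(N)\ge1$ for large $m$,
$$u_N\ge\delta(N-4b)+(D-C_2)\lambda(N)\ge\delta N+\tfrac D2\lambda(N).$$
So (6.7) holds for all $N\ge m$. This contradicts $u_N=o(N)$ and proves (6.6).

Finally, let $n$ be large. By (6.6), choose $N\in[3n,30n]$ with $u_N<D\lambda(N)$. Lemma 11 and (6.3) give
$$u_n\le u_N-u_{n_1}-u_{n_3}+C_2\lambda(N)\le C\lambda(n).$$
Thus $\theta_n\ge e^{-\kappa n-C\lambda(n)}$. By (6.2), the same lower bound holds for $\tau(n\mathbf e_1)$, with a larger $C$. Enlarging $C$ again covers the finitely many small $n$. Together with (6.3) and the trivial inequality $\tau(n\mathbf e_1)\le\theta_n$, this proves Theorem 1. ∎
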